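\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Eoo}{\mathbb{E}_\infty}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{A dichotomy for commutative $\Gamma$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
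We determine which connective spectra underlie strictly commutative monoids in $\Gamma$-spaces. Every commutative $\Gamma$-ring either admits a ring map to the sphere or has a generalized Eilenberg--Mac Lane spectrum as its underlying spectrum, and up to an evident condition on homotopy groups all spectra allowed by this alternative occur. It follows that complex cobordism, connective topological K-theory, topological modular forms and the algebraic K-theory of a nonzero commutative ring are not modelled by commutative $\Gamma$-rings.

Our main tool is an ideal in $\pi_0$ which records where sums can be formed strictly. We use it to prove the alternative at every point of $\Spec\pi_0$. As an application, we show that a flat $\Eoo$-ring whose $\pi_0$ is a finitely generated domain is modelled by a commutative $\Gamma$-ring if and only if it is a spherical monoid ring.
\end{abstract}

\maketitle
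\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Segal's $\Gamma$-spaces \cite{Seg} are among the simplest models of stable homotopy theory. They are just reduced functors from finite pointed sets to pointed spaces, and yet they model all connective spectra \cite{BF}. Lydakis \cite{Lyd} showed that their smash product is homotopically well behaved, and Schwede \cite{Sch} developed the homotopy theory of the resulting monoids, the \emph{$\Gamma$-rings}. These model all connective associative ring spectra \cite{MMSS}. They serve as a foundation for trace methods in algebraic K-theory \cite{DGM}, and discrete commutative $\Gamma$-rings are the basic objects of the absolute algebra of Connes and Consani \cite{CC}.

The commutative case is much less understood. A commutative $\Gamma$-ring $A$ has an underlying connective $\Eoo$-ring spectrum $|A|$, and one would like to know which ring spectra arise in this way. The argument of Lewis \cite{Lew} shows that one cannot expect stably fibrant models. For such a model the zeroth space is a strictly commutative monoid under multiplication, so that by a theorem of Moore its unit component is a product of Eilenberg--Mac Lane spaces. This does not restrict models which are not fibrant. Indeed, the same argument applies to commutative symmetric ring spectra, and these model all $\Eoo$-rings.

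The first obstruction which applies to arbitrary commutative $\Gamma$-rings is due to Lawson \cite{Law}. He proved that the Dyer--Lashof operations of positive degree vanish on $H_0(|A|;\F_p)$, and concluded that the free $\Eoo$-ring on a class of degree zero has no model. If $\pi_0$ is $\Z$ or a localization of $\Z$, then $H_0$ is spanned by the unit and this condition always holds. Thus Lawson's theorem leaves the realization problem open for most of the ring spectra one meets in practice. To our knowledge, the answer was not known for $MU$, for $ku$ or for $\K(\Z)$.\\

In this paper we solve the problem for these ring spectra, and we solve it completely at the level of underlying spectra. We call a spectrum \emph{Eilenberg--Mac Lane} if it is equivalent to $\prod_n\Sigma^nH\pi_n$, where $\pi_n$ are its homotopy groups.

\begin{thmintro}[Theorems \ref{thm:global} and \ref{thm:spectra}]
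For a commutative $\Gamma$-ring $A$, exactly one of the following holds: there is a map of commutative $\Gamma$-rings from $A$ to the sphere, or the spectrum $|A|$ is Eilenberg--Mac Lane.

A connective spectrum $X$ underlies a commutative $\Gamma$-ring if and only if either $X$ has the sphere spectrum $\bbS$ as a summand, or $X$ is Eilenberg--Mac Lane and $\pi_0X$ admits a commutative ring structure over which every $\pi_nX$ admits a module structure.
\end{thmintro}

\noindent
No fibrancy, cofibrancy or finiteness hypothesis is made on $A$. Here is what the theorem says in some particular cases.
\begin{enumerate}
\item If one nonzero element of $\pi_*\bbS$ maps to zero in $\pi_*|A|$, then all elements of positive degree do. If one Morava K-theory of finite positive height vanishes on $|A|$, then all of them do, at all primes.
\item None of the spectra $MU$, $MSU$, $MSp$, $MSO$, $MSpin$, $MString$, $ku$, $ko$ and $tmf$ underlies a commutative $\Gamma$-ring. Among the spectra obtained from $\bbS$ by inverting a set of primes, only $\bbS$ and $H\Q$ do.
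\item For a commutative ring $\Lambda$, multiplicative infinite loop space theory makes $\K(\Lambda)$ an $\Eoo$-ring \cite{May,GGN}. Segal's machine constructs $\K(\Lambda)$ as a $\Gamma$-space, but for $\Lambda\neq0$ no $\Gamma$-space of this stable homotopy type carries the structure of a commutative $\Gamma$-ring.
\end{enumerate}

The idea of the proof is to measure how far $A$ is from being additive. A point $x$ of $A(2_+)$ has two coordinates $a,b\in\pi_0|A|$, and we regard it as a witness that the sum $a+b$ can be formed strictly. Let $J\subseteq\pi_0|A|$ be the ideal generated by all the resulting products $ab$. Modulo a prime containing $J$, every point of $A(n_+)$ has at most one nonzero coordinate, and remembering which one defines a map to the sphere. On the other hand, the power $x^n$ is strictly $\Sigma_n$-invariant, and among its $2^n$ coordinates there are $n$ copies of $ab^{n-1}$ which are permuted in the standard way. Hence $ab^{n-1}$ extends over the $n$-th symmetric product of the sphere spectrum. Away from $J$, the Dold--Thom theorem then forces all $k$-invariants to vanish.\\

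Both arguments are local on $\Spec\pi_0|A|$, and so they give more than is stated above. At a prime $\p$ of residue characteristic $p>0$, either $|A|_\p$ is Eilenberg--Mac Lane or it maps to a faithfully flat algebra over the $p$-local sphere (Theorem \ref{thm:local}). For the following class of rings this settles the realization problem including the $\Eoo$-structure.

\begin{thmintro}[Theorem \ref{thm:flat}]
Let $E$ be an $\Eoo$-ring which is flat over $\bbS$ and such that $\pi_0E$ is a finitely generated integral domain. Then $E$ is modelled by a commutative $\Gamma$-ring if and only if $E\simeq\Sigma^\infty_+M$ as an $\Eoo$-ring for a discrete commutative monoid $M$.
\end{thmintro}

We do not determine in general which $\Eoo$-structures on the permitted spectra are realized. For instance, our results do not decide the cases of $MO$, which is Eilenberg--Mac Lane, and of $\Sigma^\infty_+BU$, which is augmented.\\

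\noindent
\textbf{Organization of the paper.}
In Section \ref{sec:gamma} we recall commutative $\Gamma$-rings and the description of their zeroth homotopy groups. The ideal $J$ is introduced in Section \ref{sec:ideal}, where we also treat the primes which contain it. The remaining primes are the subject of Section \ref{sec:sym}. In Section \ref{sec:dichotomy} we combine the two cases into the local and the global dichotomy. Section \ref{sec:real} contains the two realization theorems, and Section \ref{sec:examples} the applications to cobordism and K-theory.\\

\noindent
\textbf{Conventions.}
Spaces are simplicial sets. We write $n_+$ for the set $\{0,1,\dots,n\}$ with basepoint $0$, and $[X,Y]$ for the group of homotopy classes of maps of spectra. If $E$ is an $\Eoo$-ring and $\p\subseteq\pi_0E$ is a prime, then $E_\p$ denotes the localization, an $\Eoo$-algebra over $E$ with homotopy groups $(\pi_*E)_\p$. Morava K-theories $K(n)$ always have height $0<n<\infty$. We use three standard facts about Eilenberg--Mac Lane spectra: every $H\Z$-module is one, they are $K(n)$-acyclic, and the elements of positive degree in $\pi_*\bbS$ act trivially on their homotopy groups.

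\section{Commutative \texorpdfstring{$\Gamma$}{Gamma}-rings and their zeroth homotopy groups}\label{sec:gamma}

A \emph{$\Gamma$-space} is a functor $A$ from finite pointed sets to pointed simplicial sets with $A(0_+)=*$. It extends to all pointed sets by filtered colimits, and to pointed simplicial sets by the formula $A(K)_q=A(K_q)_q$. The extension preserves weak equivalences, and there are natural assembly maps $K\wedge A(L)\to A(K\wedge L)$. The spaces $A(S^k)$ form a connective spectrum $|A|$ with
\[
\pi_n|A|=\colim_k\pi_{n+k}A(S^k),
\]
and every connective spectrum is equivalent to one of this form \cite[Sections 4 and 5]{BF}.

We write $\Gamma^n$ for the representable $\Gamma$-space $X\mapsto X^n$, so that $|\Gamma^n|$ is a product of $n$ copies of $\bbS$. By the Yoneda lemma, maps $\Gamma^n\to A$ correspond to vertices of $A(n_+)$.

\begin{defn}
A \emph{commutative $\Gamma$-ring} is a $\Gamma$-space $A$ together with natural maps
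\[
X\to A(X)\qquad\text{and}\qquad A(X)\wedge A(Y)\to A(X\wedge Y),\quad x\wedge y\mapsto xy,
\]
which are strictly unital, associative and compatible with the symmetry of the smash product.
\end{defn}

These are the commutative monoids for the smash product of \cite{Lyd}. The spaces $A(S^k)$ then form a commutative symmetric ring spectrum \cite{MMSS}, so that $|A|$ is an $\Eoo$-ring, functorially in $A$. We say that $A$ \emph{models} the $\Eoo$-rings which are equivalent to $|A|$.

\begin{eg}\label{eg:basic}
\begin{enumerate}
\item The initial commutative $\Gamma$-ring is $\Gamma^1$. It models $\bbS$.
\item For a commutative monoid $M$, the formula $\Gamma[M](X)=M_+\wedge X$ defines a commutative $\Gamma$-ring which models $\Sigma^\infty_+M$. The map $M\to *$ induces a map $\Gamma[M]\to\Gamma^1$.
\item For a commutative ring $R$, let $\mathbf{H}R(X)$ be the free $R$-module on $X$ modulo the basepoint. This is a commutative $\Gamma$-ring which models $HR$. The same formula applies to a simplicial commutative ring $R$, and gives an Eilenberg--Mac Lane spectrum with homotopy groups $\pi_*R$.
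\item If $M\subseteq R\smallsetminus\{0\}$ is a multiplicative submonoid, then $\Gamma[M]$ is the sub-$\Gamma$-ring of $\mathbf{H}R$ which consists of zero and the elements $m\cdot i$ with $m\in M$ and $i\in X\smallsetminus\{*\}$.
\end{enumerate}
\end{eg}

Let $A$ be a commutative $\Gamma$-ring. A vertex $x$ of $A(1_+)$ is a map $\Gamma^1\to A$ and hence has a class $[x]\in\pi_0|A|$. This class depends only on the path component of $x$, so we may define $[x]$ for simplices of any dimension. We have $[*]=0$, $[1]=1$ and $[xy]=[x][y]$.

Given a finite pointed set $X$ and a subset $S\subseteq X\smallsetminus\{*\}$, let $\chi_S\colon X\to 1_+$ be its characteristic function. For a simplex $x$ of $A(X)$ we write $x_S$ for its image under $\chi_S$, and we abbreviate $x_{\{i\}}$ to $x_i$. The next lemma is well known, see \cite[Section 1]{Sch}. Its second part is also the starting point of \cite{Law}.

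\begin{lem}\label{lem:pizero}
Let $A$ be a commutative $\Gamma$-ring.
\begin{enumerate}
\item For every simplex $x$ of $A(X)$ and every $S\subseteq X\smallsetminus\{*\}$ we have $[x_S]=\sum_{i\in S}[x_i]$.
\item The group $\pi_0|A|$ is generated by the classes of the vertices of $A(1_+)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) we may assume that $X=n_+$ and that $x$ is a vertex. Then $x_S$ is the composite of $x\colon\Gamma^n\to A$ with the map $\Gamma^1\to\Gamma^n$ whose $i$-th component is the identity for $i\in S$ and trivial otherwise. In $\pi_0|\Gamma^n|=\Z^n$ the latter map represents the sum of the basis vectors indexed by $S$.

For (2), let $K=\Delta^k/\partial\Delta^k$ with $k\geq 1$. Then $K_q=0_+$ for $q<k$ and $K_k=1_+$. Hence the assembly map $K\wedge A(1_+)\to A(K)$ is an isomorphism on $k$-skeleta, and so it is surjective on $\pi_k$. By naturality and homotopy invariance the same holds for any model of the $k$-sphere. Passing to the colimit over $k$, we find that $\pi_0\Sigma^\infty A(1_+)\to\pi_0|A|$ is surjective, and the source is generated by the vertices.
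\end{proof}

\begin{cor}\label{cor:rho}
Let $R=\pi_0|A|$. The formula
\[
\rho(x)=\sum_{i\in X\smallsetminus\{*\}}[x_i]\cdot i
\]
defines a map of commutative $\Gamma$-rings $\rho\colon A\to\mathbf{H}R$ which induces the identity of $R$ on $\pi_0$.
\end{cor}
\begin{proof}
The formula is constant on path components and preserves the basepoint. For a pointed map $f\colon X\to Y$ and $j\in Y\smallsetminus\{*\}$ we have $(f_*x)_j=x_{f^{-1}(j)}$, so $\rho$ is natural by Lemma \ref{lem:pizero}(1). It preserves the unit. It is multiplicative because $\chi_{\{i\wedge j\}}=\chi_{\{i\}}\wedge\chi_{\{j\}}$ implies $(xy)_{i\wedge j}=x_iy_j$. Finally, $\pi_0|\rho|$ fixes the class of every vertex of $A(1_+)$, and these classes generate by Lemma \ref{lem:pizero}(2).
\end{proof}

\section{The additivity ideal}\label{sec:ideal}

We now single out the locus in $\Spec\pi_0|A|$ over which no two nonzero elements can be added strictly. Over this locus, $A$ maps to a monoid ring.

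\begin{defn}
The \emph{additivity ideal} of a commutative $\Gamma$-ring $A$ is the ideal $J(A)\subseteq\pi_0|A|$ generated by the products $[x_1][x_2]$, where $x$ runs through the vertices of $A(2_+)$.
\end{defn}

\begin{eg}
\begin{enumerate}
\item We have $J(\Gamma[M])=0$ for every commutative monoid $M$.
\item We have $J(\mathbf{H}R)=R$, since $\mathbf{H}R(2_+)=R^2$ contains $(1,1)$.
\item Let $A\subseteq\mathbf{H}(\Z[t])$ be the preimage of $\Gamma^1\subseteq\mathbf{H}\Z$ under evaluation at $t=0$. As a $\Gamma$-space it is the product $\Gamma^1\times\mathbf{H}(t\Z[t])$, and $\pi_0|A|=\Z[t]$. In this case $J(A)=(t)$.
\end{enumerate}
\end{eg}

\begin{prop}\label{prop:monoid}
Let $A$ be a commutative $\Gamma$-ring, let $R=\pi_0|A|$, and let $\p\subseteq R$ be a prime containing $J(A)$. Let $M\subseteq R/\p$ be the set of nonzero elements of the form $[x]\bmod\p$ with $x$ a vertex of $A(1_+)$. Then $M$ is a multiplicative submonoid, and there is a map of commutative $\Gamma$-rings
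\[
\varepsilon\colon A\to\Gamma[M].
\]
The induced homomorphism $R\to\Z[M]$ is surjective, and its composite with the evaluation $\Z[M]\to R/\p$ is the quotient map.
\end{prop}
\begin{proof}
The set $M$ is a submonoid because $R/\p$ is a domain. Let $x$ be a simplex of $A(X)$ and let $i,j\in X\smallsetminus\{*\}$ be distinct. Push a vertex of $x$ forward along the map $X\to 2_+$ which sends $i$ to $1$, $j$ to $2$ and everything else to the basepoint. This shows that $[x_i][x_j]\in J(A)\subseteq\p$. Hence at most one of the classes $[x_i]$ is nonzero modulo $\p$.

By Example \ref{eg:basic}(4), this says that the composite
\[
A\xrightarrow{\ \rho\ }\mathbf{H}R\longrightarrow\mathbf{H}(R/\p)
\]
takes values in the sub-$\Gamma$-ring $\Gamma[M]$. Let $\varepsilon$ be the resulting map. By Corollary \ref{cor:rho}, the composite $R\to\Z[M]\to R/\p$ is the quotient map. If $m\in M$ is represented by a vertex $x$ of $A(1_+)$, then $\varepsilon$ sends $[x]$ to the basis element $m$ of $\Z[M]$, which proves surjectivity.
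\end{proof}

\begin{cor}\label{cor:pure}
Let $\p\supseteq J(A)$ be a prime of residue characteristic $p>0$. Then there is a map of $\Eoo$-rings from $|A|_\p$ to a faithfully flat $\bbS_{(p)}$-algebra. In particular, for every spectrum $X$ the unit induces an injection
\[
(\pi_*X)_{(p)}\longrightarrow\pi_*(|A|_\p\wedge X).
\]
\end{cor}
\begin{proof}
Let $\q$ be the kernel of $\Z[M]\to R/\p$. It is a prime whose preimage in $R$ is $\p$, so $\varepsilon$ induces a map $|A|_\p\to F$ with $F=(\Sigma^\infty_+M)_\q$. Since $\Sigma^\infty_+M$ is a wedge of copies of $\bbS$, we have
\[
\pi_*(F\wedge X)\cong\pi_*X\otimes_\Z\Z[M]_\q .
\]
The homomorphism $\Z_{(p)}\to\Z[M]_\q$ is flat, and it is local because $p\in\q$. It is therefore faithfully flat. Thus $(\pi_*X)_{(p)}\to\pi_*(F\wedge X)$ is injective, and this map factors through $\pi_*(|A|_\p\wedge X)$.
\end{proof}

\section{Symmetric products and Eilenberg--Mac Lane spectra}\label{sec:sym}

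In this section we study the complement of the vanishing locus of $J(A)$. It is here that strict commutativity is essential.

Let $\SP^n=\Gamma^n/\Sigma_n$ be the $\Gamma$-space $X\mapsto X^n/\Sigma_n$. Its extension to simplicial sets is given by the same formula. Inserting the basepoint gives monomorphisms
\[
\Gamma^1=\SP^1\to\SP^2\to\SP^3\to\cdots .
\]
By the Dold--Thom theorem \cite{DT}, the homotopy colimit of the spectra $|\SP^n|$ is $H\Z$, and the map from $|\SP^1|=\bbS$ to the colimit is the unit.

\begin{prop}\label{prop:sym}
Let $A$ be a commutative $\Gamma$-ring, let $x$ be a vertex of $A(2_+)$, and put $a=[x_1]$ and $b=[x_2]$. For every $n\geq1$, the map $ab^{n-1}\colon\bbS\to|A|$ extends over $\bbS\to|\SP^n|$.
\end{prop}
\begin{proof}
Let $W=\{1,2\}^n$ be the set of words of length $n$, so that $W_+=(2_+)^{\wedge n}$. By associativity and commutativity, the iterated product
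\[
A(2_+)^{\wedge n}\to A(W_+)
\]
is $\Sigma_n$-equivariant. Hence the vertex $x^n$ of $A(W_+)$ is fixed by $\Sigma_n$.

Let $w_i\in W$ be the word which has the letter $1$ in position $i$ and the letter $2$ in all other positions. Define $q\colon W_+\to n_+$ by sending $w_i$ to $i$ and every other word to the basepoint. This map is $\Sigma_n$-equivariant, so $y=q_*(x^n)$ is a $\Sigma_n$-fixed vertex of $A(n_+)$. The corresponding map $\Gamma^n\to A$ therefore factors through a map $\SP^n\to A$.

The restriction of this map to $\Gamma^1$ is the vertex $y_1$. Since
\[
\chi_{\{1\}}\circ q=\chi_{\{w_1\}}=\chi_{\{1\}}\wedge\chi_{\{2\}}\wedge\dots\wedge\chi_{\{2\}},
\]
we have $y_1=x_1x_2^{n-1}$, whose class is $ab^{n-1}$.
\end{proof}

The exponent in the proposition grows with $n$, so we work with one skeleton of $H\Z$ at a time. Fix a cell structure on $H\Z$ with no cells of negative dimension, with the unit as its only $0$-cell, and with finitely many cells in each dimension. We write $H^{(m)}$ for the $m$-skeleton. The following is a version of the usual proof of Moore's splitting theorem.

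\begin{lem}\label{lem:split}
Let $B$ be a connective ring spectrum whose unit extends over $\bbS\to H^{(m)}$ for every $m$. Then $B$ is Eilenberg--Mac Lane.
\end{lem}
\begin{proof}
Fix $n\geq0$ and choose an extension $u\colon H^{(n+1)}\to B$ of the unit. The composite
\[
B\longrightarrow H^{(n+1)}\wedge B\xrightarrow{\ u\wedge 1\ }B\wedge B\longrightarrow B
\]
is homotopic to the identity. The cofibre of $H^{(n+1)}\wedge B\to H\Z\wedge B$ has homotopy only in degrees at least $n+2$, so this map is an isomorphism on $\pi_n$. It follows that the Hurewicz map $\pi_nB\to\pi_n(H\Z\wedge B)$ has a retraction $r$.

As $H\Z\wedge B$ is Eilenberg--Mac Lane, it has a map to $\Sigma^nH\pi_n(H\Z\wedge B)$ which is the identity on $\pi_n$. Then
\[
B\longrightarrow H\Z\wedge B\longrightarrow\Sigma^nH\pi_n(H\Z\wedge B)\xrightarrow{\ r\ }\Sigma^nH\pi_nB
\]
is also the identity on $\pi_n$. Together these maps give an equivalence $B\to\prod_{n\geq0}\Sigma^nH\pi_nB$.
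\end{proof}

Note that the extensions for different $m$ were not required to be compatible.

\begin{prop}\label{prop:em}
Let $A$ be a commutative $\Gamma$-ring and let $|A|\to B$ be a map of connective $\Eoo$-rings. If $J(A)$ generates the unit ideal of $\pi_0B$, then $B$ is Eilenberg--Mac Lane.
\end{prop}
\begin{proof}
Fix $m$, and let $I_m$ be the image of the restriction $[H^{(m)},B]\to[\bbS,B]=\pi_0B$. The restriction is $\pi_0B$-linear, so $I_m$ is an ideal.

Since $H^{(m)}$ is finite, its inclusion into $H\Z$ factors up to homotopy through some $|\SP^n|$ with $n\geq2$. After enlarging $n$, the composite $\bbS\to H^{(m)}\to|\SP^n|$ is homotopic to the standard inclusion, because the two maps agree in the colimit. Let $ab$ be one of the defining generators of $J(A)$. By Proposition \ref{prop:sym}, the image of $ab^{n-1}$ lies in $I_m$, and hence so does the image of $(ab)^{n-1}$. Thus the radical of $I_m$ contains $J(A)\cdot\pi_0B=\pi_0B$, and so $1\in I_m$. As $m$ was arbitrary, Lemma \ref{lem:split} applies.
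\end{proof}

\section{The dichotomy}\label{sec:dichotomy}

We now put the two preceding sections together, first at a single prime and then globally.

\begin{thm}\label{thm:local}
Let $A$ be a commutative $\Gamma$-ring and let $\p\subseteq\pi_0|A|$ be a prime of residue characteristic $p>0$. Then exactly one of the following holds.
\begin{enumerate}
\item There is a map of $\Eoo$-rings from $|A|_\p$ to a faithfully flat $\bbS_{(p)}$-algebra.
\item The spectrum $|A|_\p$ is Eilenberg--Mac Lane.
\end{enumerate}
The first case occurs if and only if $J(A)\subseteq\p$.
\end{thm}
\begin{proof}
If $J(A)\subseteq\p$, then (1) holds by Corollary \ref{cor:pure}. Otherwise (2) holds by Proposition \ref{prop:em}, applied to $B=|A|_\p$. The unit $\pi_*\bbS_{(p)}\to\pi_*|A|_\p$ is injective in the first case and zero in positive degrees in the second. Since $\pi_{2p-3}\bbS_{(p)}\cong\Z/p$, the two cases exclude each other.
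\end{proof}

The ideal $J(A)$ was defined using the point-set structure of $A$. The next corollary shows that its vanishing locus in positive characteristic depends only on the ring spectrum $|A|$.

\begin{cor}\label{cor:support}
Let $\alpha\in\pi_n\bbS$, $n>0$, be a nonzero element whose order is a power of $p$, and let $\p\subseteq\pi_0|A|$ be a prime. The image of $\alpha$ in $\pi_n|A|_\p$ is nonzero if and only if $\p$ contains $p$ and $J(A)$. In particular, all such elements $\alpha$ have the same support in $\Spec\pi_0|A|$.
\end{cor}
\begin{proof}
If $p\notin\p$, then $\pi_n|A|_\p$ has no $p$-torsion. If $p\in\p$, apply Theorem \ref{thm:local}.
\end{proof}

\begin{thm}\label{thm:global}
For a commutative $\Gamma$-ring $A$, exactly one of the following holds.
\begin{enumerate}
\item There is a map of commutative $\Gamma$-rings $A\to\Gamma^1$, and hence a map of $\Eoo$-rings $|A|\to\bbS$.
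\item The spectrum $|A|$ is Eilenberg--Mac Lane.
\end{enumerate}
The first case occurs if and only if $J(A)$ is a proper ideal.
\end{thm}
\begin{proof}
If $J(A)$ is proper, choose a prime containing it and compose the map $\varepsilon\colon A\to\Gamma[M]$ of Proposition \ref{prop:monoid} with $\Gamma[M]\to\Gamma^1$. If $J(A)$ is the unit ideal, apply Proposition \ref{prop:em} to $B=|A|$. The Hopf map $\eta$ has nonzero image in $\pi_1|A|$ in the first case and zero image in the second.
\end{proof}

\begin{cor}\label{cor:equiv}
For a commutative $\Gamma$-ring $A$, the following are equivalent:
\begin{enumerate}
\item The spectrum $|A|$ is Eilenberg--Mac Lane.
\item The unit $\pi_*\bbS\to\pi_*|A|$ is not injective.
\item We have $K(n)_*|A|=0$ for some prime and some height $0<n<\infty$.
\item We have $K(n)_*|A|=0$ for all primes and all heights $0<n<\infty$.
\end{enumerate}
These conditions hold whenever there is no ring homomorphism $\pi_0|A|\to\Z$.
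\end{cor}
\begin{proof}
In the second case of Theorem \ref{thm:global} all four conditions hold. In the first case the unit $\bbS\to|A|$ has a retraction which is a ring map. Then all four conditions fail, and $\pi_0|A|$ maps to $\Z$.
\end{proof}

\section{Realization theorems}\label{sec:real}

As far as underlying spectra are concerned, the dichotomy cannot be improved.

\begin{thm}\label{thm:spectra}
A connective spectrum $X$ is equivalent to $|A|$ for some commutative $\Gamma$-ring $A$ if and only if one of the following holds.
\begin{enumerate}
\item There is an equivalence $X\simeq\bbS\vee Y$ for some spectrum $Y$.
\item The spectrum $X$ is Eilenberg--Mac Lane, and the group $\pi_0X$ admits a commutative ring structure over which every $\pi_nX$ admits a module structure.
\end{enumerate}
\end{thm}
\begin{proof}
Necessity follows from Theorem \ref{thm:global}. For sufficiency we use trivial square-zero extensions.

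In case (1) the spectrum $Y$ is connective, so $Y\simeq|F|$ for a $\Gamma$-space $F$. Since $\Gamma^1$ is the unit for the smash product, $A=\Gamma^1\vee F$ is a commutative $\Gamma$-ring in which the product on $F\wedge F$ is constant at the basepoint. We have $|A|\simeq\bbS\vee Y$.

In case (2), let $R=\pi_0X$ with the given ring structure. Let $N$ be the simplicial $R$-module which corresponds under the Dold--Kan equivalence to the complex with zero differential and with $\pi_nX$ in degree $n$ for $n>0$. The trivial square-zero extension $R\oplus N$ is a simplicial commutative ring. By Example \ref{eg:basic}(3), the spectrum $|\mathbf{H}(R\oplus N)|$ is Eilenberg--Mac Lane with the same homotopy groups as $X$, and so it is equivalent to $X$.
\end{proof}

\begin{rmk}
The local dichotomy is sensitive to the multiplication. By Theorem \ref{thm:spectra} the spectrum $\bbS\vee ku$ underlies a commutative $\Gamma$-ring. The product $\Eoo$-ring $\bbS\times ku$, however, has no model. It has $ku_{(p)}$ as a localization, and this ring satisfies neither alternative of Theorem \ref{thm:local}.
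\end{rmk}

Recall that an $\Eoo$-ring $E$ is \emph{flat} over $\bbS$ if $\pi_0E$ is torsion-free and $\pi_*\bbS\otimes\pi_0E\to\pi_*E$ is an isomorphism.

\begin{thm}\label{thm:flat}
Let $E$ be an $\Eoo$-ring which is flat over $\bbS$, and suppose that $\pi_0E$ is an integral domain which is finitely generated as a ring. Then $E$ is modelled by a commutative $\Gamma$-ring if and only if there is an equivalence of $\Eoo$-rings $E\simeq\Sigma^\infty_+M$ for a discrete commutative monoid $M$.
\end{thm}
\begin{proof}
The ring $\Sigma^\infty_+M$ is modelled by $\Gamma[M]$. Conversely, suppose that $E=|A|$ and put $R=\pi_0E$. Let $\m$ be a maximal ideal of $R$. Its residue field is finite, say of characteristic $p$. By flatness,
\[
\pi_{2p-3}E_\m\cong\pi_{2p-3}\bbS\otimes R_\m\cong R_\m/p,
\]
and a generator of $\pi_{2p-3}\bbS_{(p)}$ maps to a generator of this nonzero $R_\m$-module. Corollary \ref{cor:support} gives $J(A)\subseteq\m$. The maximal ideals of a finitely generated domain have zero intersection, so $J(A)=0$.

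We may therefore apply Proposition \ref{prop:monoid} with $\p=0$. We obtain a map of $\Eoo$-rings $E\to\Sigma^\infty_+M$ such that $R\to\Z[M]$ is surjective and has a left inverse. Thus the map is an isomorphism on $\pi_0$. Since its source and target are flat, it is an equivalence.
\end{proof}

\begin{rmk}
Thus the flat integral affine schemes of finite type which arise from commutative $\Gamma$-rings are toric, in the sense which does not require normality. This may be compared with the theorem of Deitmar \cite{Dei} that the varieties which arise from monoid schemes are toric.
\end{rmk}

\section{Cobordism and K-theory}\label{sec:examples}

It remains to apply these results to the standard examples. By Theorem \ref{thm:spectra}, a spectrum does not underlie a commutative $\Gamma$-ring if it has no summand $\bbS$ and has nonzero $K(1)$-homology at some prime. This conclusion does not depend on a choice of multiplication.

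\begin{cor}
None of the spectra
\[
MU,\quad MSO,\quad ku,\quad MSU,\quad MSp,\quad MSpin,\quad ko,\quad MString,\quad tmf
\]
underlies a commutative $\Gamma$-ring.
\end{cor}
\begin{proof}
The groups $\pi_1\bbS$, $\pi_3\bbS$ and $\pi_7\bbS$ are nonzero. The first three spectra in the list have $\pi_1=0$, the next four have $\pi_3=0$, and the last two have $\pi_7=0$. So none of them has $\bbS$ as a summand. Each of them has a map of ring spectra to $MSO$ or to $ku$. These two have nonzero $K(1)$-homology at the prime $3$, and hence so does every spectrum in the list.
\end{proof}

\begin{cor}
Let $T$ be a set of primes. The spectrum $\bbS[T^{-1}]$ underlies a commutative $\Gamma$-ring if and only if $T$ is empty or contains every prime.
\end{cor}
\begin{proof}
In the two extreme cases take $\Gamma^1$ and $\mathbf{H}\Q$. In all other cases $\Z[T^{-1}]$ has no summand $\Z$, while the $K(1)$-homology of $\bbS[T^{-1}]$ is nonzero at any prime outside $T$.
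\end{proof}

For a commutative ring $\Lambda$, let $\K(\Lambda)$ denote the connective algebraic K-theory spectrum. We use three facts about it. First, $\K(\Lambda)$ is an $\Eoo$-ring, functorially in $\Lambda$; see \cite{May} or \cite[Section 8]{GGN}. Second, by a theorem of Mitchell \cite{Mit}, we have $K(n)_*\K(\Z)=0$ for $n\geq2$ at every prime. Third, by the work of Suslin \cite{Sus1,Sus2}, if $k$ is an algebraically closed field and $\ell$ is a prime which is invertible in $k$, then $\K(k)$ and $ku$ have equivalent $\ell$-completions.

\begin{thm}
Let $\Lambda$ be a nonzero commutative ring. Then the spectrum $\K(\Lambda)$ does not underlie a commutative $\Gamma$-ring.
\end{thm}
\begin{proof}
The spectrum $\K(\Lambda)$ is a module over $\K(\Z)$. It is therefore $K(2)$-acyclic and has no summand $\bbS$. Choose a homomorphism from $\Lambda$ to an algebraically closed field $k$, and a prime $\ell$ which is invertible in $k$. At this prime we have
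\[
K(1)_*\K(k)\cong K(1)_*ku\neq0 .
\]
Since $\K(k)$ is a module over $\K(\Lambda)$, it follows that $K(1)_*\K(\Lambda)\neq0$. Thus $\K(\Lambda)$ satisfies neither condition of Theorem \ref{thm:spectra}.
\end{proof}

\end{document}
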